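# Breadth-First Rank/Select in Succinct Trees by Sorting and Cutting Parentheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Munro, Nekrich, Wild and Wu showed that $2n+o(n)$ bits suffice to store an ordinal tree with constant-time support for level-order rank and select as well as the usual depth-first operations. We give a simpler proof of this theorem, with the same bounds and all of its operations. We replace their tree decomposition by a partition of the balanced-parentheses string: sort the parentheses by rounded depth and cut the sorted list into equal parts. A single lemma then gives rank and select in every required order, and most other operations become one-line formulas. We also derive their succinct distance oracles for interval graphs and proper interval graphs.

## 1 Introduction

A succinct data structure stores an object in nearly the minimum number of bits and answers queries without unpacking it. For ordinal trees on $n$ nodes, the target is $2n+o(n)$ bits and constant query time. The classical solutions commit to either a depth-first or a breadth-first view of the tree, and they do not translate between the two.

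He, Munro, Nekrich, Wild and Wu [10] achieved this translation, and used it to build the first succinct distance oracles for interval graphs. Their method, *tree slabbing*, cuts the tree into horizontal slabs, gives each slab a dummy root, and subdivides the large slabs with the Farzan–Munro algorithm [6]. The resulting subtrees are skinny or fat, contain copies of each other's nodes, and are connected in four different ways. Each tree operation must then be implemented on this decomposition, often by modifying the internals of earlier data structures [6, 9, 11].

In this paper, we show that the parts need not be trees at all. It is enough to partition the $2n$ parentheses into small sets between which the relevant traversals rarely switch. One stable sort produces such a partition.

**Our Results on Trees.** We reprove the main theorem of [10]: all operations of Table 1 can be supported in $O(1)$ time with $2n+o(n)$ bits (Theorem 8). The proof is simpler in three respects.

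- The decomposition is a partition of $\{1,\dots,2n\}$, analyzed by one counting argument (Lemma 4). It needs no tree-covering algorithm, no dummy or copied nodes, and no distinction between kinds of parts.
- One lemma (Lemma 7) replaces the separate structures for the five traversal orders, leaves, internal nodes, children, subtree sizes and the ends of levels.
- Earlier work enters only through three quoted statements (Lemmas 1–3), none of which involves level order. The level-order operations need only the first, compressed bitvectors.

| Operation | Answer |
|---|---|
| parent$(v)$, anc$(v,i)$ | the ancestor one level, or $i$ levels, above $v$ |
| degree$(v)$, child$(v,i)$ | how many children $v$ has; the $i$th of them |
| child_rank$(v)$ | the index of $v$ among the children of its parent |
| depth$(v)$, height$(v)$, nbdesc$(v)$ | the level of $v$; its subtree's height; its descendant count |
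| LCA$(u,v)$ | the deepest node whose subtree contains $u$ and $v$ |
| leftmost_leaf$(v)$, rightmost_leaf$(v)$ | the first and last leaf in the subtree of $v$ |
| leaf_rank$(v)$, leaf_select$(i)$ | the leaf count up to $v$, and the $i$th leaf, in preorder |
| level_leftmost$(\ell)$, level_rightmost$(\ell)$ | the two ends of level $\ell$ |
| level_pred$(v)$, level_succ$(v)$ | the left and right neighbor of $v$ on its level |
| prev_internal$(v)$, next_internal$(v)$ | the nearest non-leaf before and after $v$ in level order |
| node_rank$(v)$, node_select$(i)$ | conversion between nodes and their ranks in preorder, postorder, inorder, DFUDS order or level order |

*Table 1: The operations of [10].*

**Our Results on Interval Graphs.** We recover the oracles of [10] for connected interval graphs in $n\lg n+(5+\varepsilon)n+o(n)$ bits and for connected proper interval graphs in $2n+o(n)$ bits, along with their disconnected versions (Theorem 11). The reduction is essentially theirs, and we present it as a closed formula for the distance.

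## 2 Related Work

**Succinct Trees.** Jacobson's LOUDS encoding [13] is breadth-first. Balanced parentheses [17, 19], the depth-first unary degree sequence (DFUDS) [4, 14] and tree covering [6, 9, 11] are depth-first. Tree slabbing [10, 22] is the only earlier way we know to support all of Table 1, and recent work that needs level-order indices still refers to it [12]. Meintrup [16] maintains breadth-first search trees inside succinct planar graphs, but level-order rank and select are not among his operations.

**Origins of Our Techniques.** We keep two ideas from [10]. The first is to group levels into slabs at the best offset, as in Baker's shifting technique [2]. The second, which goes back to [11], is to work in two tiers and store information only where a traversal changes parts. Sorting into strips and cutting evenly resembles the sort-tile-recursive packing of R-trees [15]. Singling out parentheses that are matched far away is due to Jacobson [13]. The parenthesis formulas for the depth-first operations are standard [17, 19, 21].

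**Distance Oracles.** Acan et al. [1] represent interval graphs succinctly, without constant-time distances. The distance tree in Section 6 is that of [10], which builds on Munro and Wu [18]. Computing a distance from a difference of levels and a comparison goes back to Chen et al. [5] and Gavoille and Paul [8].

## 3 Notation and Preliminaries

Let $[a..b]=\{a,\dots,b\}$, $[b]=[1..b]$ and $\lg=\log_2$. We work on a word-RAM with $\Theta(\log n)$-bit words and assume that $n$ is large. *DFUDS order* [3] lists the root and then the children of every node, taking the parents in preorder. *Inorder* [21] visits a node once between each two consecutive children.

**Lemma 1 (Compressed bitvectors [20]).** *A bitvector of length $m$ with $r$ ones can be stored in $\lg\binom mr+o(m)$ bits, with access, rank and select for both bit values in $O(1)$ time.*

Call a bitvector *sparse* if it has length $O(n)$ and $o(n)$ ones. It then takes $o(n)$ bits. We also use *piecewise constant arrays*: if an array of length $O(n)$ consists of $r=o(n)$ constant stretches of $w$-bit entries, with $w=O(\log n)$, then $rw+o(n)$ bits give constant-time access. Simply mark the starts of the stretches in a sparse bitvector and store one entry for each.

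**Lemma 2 (Range minima [7]).** *An array of $m$ numbers has an $O(m)$-bit encoding that returns the index of a minimum in any range in $O(1)$ time, without access to the array.*

**Lemma 3 (Degree-compressed trees [14]).** *An ordinal tree with $m$ nodes, $m_i$ of which have $i$ children, can be stored in $\sum_i m_i\lg(m/m_i)+o(m)$ bits so that* anc *takes $O(1)$ time on nodes named by their preorder ranks.*

## 4 Tiling the Parentheses

Let $P[1..2n]$ be the balanced-parentheses string of the tree $T$. We identify a node $v$ with the position of its opening parenthesis and write $\bar v$ for its closing position. For $x\in\{v,\bar v\}$, let $d(x)$ be the depth of $v$, and let $p(x)$ be the parent of $v$, or $0$ if $v$ is the root. A *family* consists of all positions with the same value of $p$. Two facts are immediate.

- **(F1)** The difference $d(x+1)-d(x)$ is $+1$ if $P[x..x+1]$ is `((`, it is $-1$ for `))`, and it is $0$ otherwise.
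- **(F2)** The family with parent $w$ consists of the positions of depth $d(w)+1$ between $w$ and $\bar w$, and it begins at $w+1$. The root's family is $\{1,2n\}$.

We consider three orders on the positions $x\in[2n]$:

- *text order* sorts by $x$;
- *level order* sorts by $(d(x),x)$;
- *DFUDS order* sorts by $(p(x),x)$.

On opening positions, these are the preorder, level order and DFUDS order of the nodes. By (F2), each family is contiguous in level order. In particular, $\bar v$ directly follows $v$ in level order.

### 4.1 Sort and Cut

Join consecutive positions of the text order by a *text link* and consecutive positions of the level order by a *level link*. A pair may carry one link of each kind. A partition *separates* a link if its ends lie in different parts.

**Lemma 4 (Sort and cut).** *Let $X\subseteq[2n]$ and let $g\ge1$ be an integer. Then $X$ can be partitioned into parts of size $g^2$, the last possibly smaller, so that at most $4|X|/g$ links with both ends in $X$ are separated.*

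*Proof.* We consider only links with both ends in $X$. For an offset $o\in[0..g-1]$, let the *slab* of $x$ be $\lfloor(d(x)+o)/g\rfloor$. By (F1), a text link joins different slabs for at most one offset. Fix an offset for which at most $|X|/g$ text links do so. Sort $X$ by slab, breaking ties by position, and cut the list after every $g^2$ entries. This makes at most $|X|/g^2$ cuts, and every separated link crosses one.

Consider one cut. A text link within a slab joins neighbors in the list, so at most one such link crosses it. The entries before the cut are all slabs before some slab $j$, together with an initial segment of each of the $g$ levels of slab $j$. They form at most $g$ intervals when $X$ is listed in level order, so at most $2g$ level links cross the cut. Hence at most $|X|/g+(2g+1)|X|/g^2\le4|X|/g$ links are separated. ∎

Put
$$h=\lceil(\lg n)^{1/3}\rceil,\qquad H=h^6\ge\lg^2n .$$
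Apply Lemma 4 to $[2n]$ with $g=H$ and call the parts *blocks*. Then apply it to each block with $g=h$ and call the parts *tiles*. The blocks separate $O(n/H)$ links, and the tiles separate $O(n/H+n/h)=O(n/h)$. Number the tiles block by block. Since $h^2$ divides $H^2$, every tile except the last has exactly $h^2$ positions.

A *block run* of an order is a maximal contiguous stretch of that order inside one block. *Tile runs* are defined in the same way.

**Lemma 5 (Few runs).** *Each of the three orders has $O(n/H)$ block runs and $O(n/h)$ tile runs.*

*Proof.* Suppose a partition separates $q$ links. Then text order and level order each change parts at most $q$ times.

DFUDS order lists the families one after another, sorted by their first positions. Steps within a family are level links, so they cause at most $q$ changes. Now take the step from the end of a family $F$ to the start of the next family $F'$. Replace it by a walk that follows level links back to the start of $F$, and then text links forward to the start of $F'$. If the step changes parts, the walk contains a separated link. These walks share no links, so there are at most $q$ further changes. ∎

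### 4.2 Storing the Tiles

The tile runs of the text order are called *pieces*. They split $P$ into $O(n/h)$ substrings, and we mark their starts in a sparse bitvector. The $i$th smallest position of tile $t$ has *address* $(t,i)$. Within a tile, we refer to positions by this index $i$.

**Lemma 6 (Records).** *The tiles can be given records of $o(\log n)$ bits each, and $2n+o(n)$ bits in total, such that the record of a tile determines*

1. *the strings of its pieces from left to right, each with the following symbol of $P$, if any;*
2. *which of its positions are the first of their depth in $P$;*
3. *the restrictions of the three orders to the tile.*

*Proof.* A tile with $k$ pieces has at most $k+1$ *gaps*, the maximal intervals of $[2n]$ outside it. Form the set containing the depths of the tile's positions and the minimum and maximum depth of each gap. Replace each of these $O(h^2)$ values by its rank in the set.

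The record lists the pieces and gaps from left to right. For a gap it holds the two ranks. For a piece it holds the length, the parentheses, the following symbol, and the rank of the first depth. This is one bit per position plus $O(k\log h)$ bits. So each record has $O(h^2\log h)=o(\log n)$ bits, and together they have $2n+O((n/h)\log h)$ bits. Item 1 holds by construction.

Along a piece, the ranks change exactly as the depths do, so (F1) recovers all of them. The record therefore lets us compare any two values of the set. This gives item 2, because a position is the first of its depth exactly when it is deeper than all earlier positions. It also gives item 3 for text order and level order.

For DFUDS order, let $x<y$ lie in the tile. Note that $p(y)$ is the last position before $y$ of smaller depth, or $0$ if there is none. If some position in $[x..y]$ has depth less than $d(y)$, then $p(y)\ge x>p(x)$. Otherwise $p(y)<x<y$, and then $p(x)=p(y)$ if $d(x)=d(y)$, while $p(x)>p(y)$ if $d(x)>d(y)$. The record decides which case holds, since $[x..y]$ consists of positions of the tile and whole gaps. ∎

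We concatenate the records and mark their starts in a sparse bitvector, so any record can be fetched in $O(1)$ time. The string $P$ is not stored otherwise. Everything else will take $o(n)$ bits.

A *lookup* evaluates a fixed function of one record and $O(1)$ integers in $[0..h^2]$, with an $O(\log n)$-bit answer. It takes constant time using a table of $n^{o(1)}$ bits.

## 5 Operations on Tiled Trees

### 5.1 Rank and Select

Call a set $X\subseteq[2n]$ *local* if the record of a tile determines which of its positions belong to $X$. Let $\sigma$ be one of the three orders. For any position $x$, let $\mathrm{rank}_\sigma(X,x)$ count the members of $X$ up to and including $x$ in the order $\sigma$. Let $\mathrm{select}_\sigma(X,i)$ be the $i$th member of $X$ in that order. We omit the subscript for text order.

**Lemma 7 (Rank and select).** *For each of the three orders $\sigma$ and each local set $X$, both operations can be supported in $O(1)$ time with $o(n)$ additional bits.*

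*Proof.* It suffices to prove this with positions given and returned as addresses. Indeed, the instance with text order and $X=[2n]$ then converts between addresses and positions.

Let $L_0$ list all positions in the order $\sigma$. Sort it stably by block number to get $L_1$, and stably by tile number to get $L_2$. Let $r_k(x)$ be the index of $x$ in $L_k$, and let $c_k(x)$ count the members of $X$ among the first $r_k(x)$ entries of $L_k$. Thus $c_0(x)=\mathrm{rank}_\sigma(X,x)$. For $k=0,1$ put
$$\Delta_k(x)=\bigl(r_k(x)-r_{k+1}(x),\; c_k(x)-c_{k+1}(x)\bigr).$$

A block run of $\sigma$ appears contiguously and in the same order in $L_0$ and $L_1$, so $\Delta_0$ is constant on it. A tile run appears in this way in all three lists, so $\Delta_1$ is constant on it. Moreover, each block occupies the same range in $L_1$ and $L_2$. Hence both components of $\Delta_1$ have absolute value at most $H^2$.

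We store each $\Delta_k$ in two piecewise constant arrays. One covers all positions and is indexed by $r_{k+1}(x)$. The other covers the members of $X$ and is indexed by $c_k(x)$. In both, the entries coming from one run are contiguous. By Lemma 5, the four arrays take
$$O\Bigl(\frac nH\log n+\frac nh\log H\Bigr)+o(n)=o(n)$$
bits. We also store a sparse bitvector that has, for each tile, a one followed by a zero for each member of $X$ in the tile. It gives the number $b_t$ of members in the tiles before $t$, and the tile containing the $j$th member of $X$ in $L_2$.

*Rank.* For $x$ in tile $t$, a lookup gives $r_2(x)-(t-1)h^2$ and $c_2(x)-b_t$, by Lemma 6. Add $\Delta_1(x)$, found at index $r_2(x)$, to obtain $(r_1(x),c_1(x))$. Then add $\Delta_0(x)$, found at index $r_1(x)$, to obtain $c_0(x)$.

*Select.* We are given $c_0(x)$ for an unknown $x\in X$. The array indexed by $c_0$ yields $c_1(x)$, and the array indexed by $c_1$ then yields $c_2(x)$. The bitvector gives the tile $t$ of $x$, and a lookup with $c_2(x)-b_t$ gives its address. ∎

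By Lemma 6, the following sets are local, and we apply Lemma 7 to each of them:

- $[2n]$, and the sets $\mathsf{Open}$ and $\mathsf{Close}$ of opening and closing positions;
- $\mathsf{Leaf}$, $\mathsf{Int}$ and $\mathsf{Sep}$, the positions where `()`, `((` and `)(` begin, respectively;
- $\mathsf{First}$, the positions that are the first of their depth;
- $\mathsf{Far}$, the nodes $v$ for which $v$ and $\bar v$ lie in different pieces.

The set $\mathsf{Open}$ gives **node_rank and node_select in preorder, DFUDS order and level order**. The set $[2n]$ lets us move between $v$ and $\bar v$, since they are neighbors in level order. Finally, **depth** is given by $d(v)=d(\bar v)=2\,\mathrm{rank}(\mathsf{Open},v)-v-1$.

### 5.2 Ancestors and Heights

**Level ancestors.** The root is far, and so is the parent of every far node. The far nodes therefore form a tree $S$, in which they have the same depths as in $T$. The intervals $[v..\bar v]$ of the leaves of $S$ are disjoint, and each contains the start of a piece. Hence $S$ has $k=O(n/h)$ leaves.

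We store $S$ using Lemma 3. To bound the space, let $S$ have $m$ nodes, $m_i$ of them with $i$ children. From $m_0=k$ and $\sum_{i\ge2}(i-1)m_i=k-1$ we get $\sum_{i\ne1}(i+1)m_i\le4k$. Set $q_1=1-1/h$ and $q_i=2^{-i-1}/h$ for $i\ne1$. Since $\sum_i q_i\le1$, Gibbs' inequality gives
$$\sum_i m_i\lg\frac m{m_i}\;\le\;\sum_i m_i\lg\frac1{q_i}\;=\;O\Bigl(\frac mh+k\log h\Bigr)\;=\;o(n).$$

Let $a=\mathrm{anc}(v,i)$. If $a$ lies in the piece of $v$, which requires $i\le h^2$, a lookup detects this and finds it. Otherwise $a$ is far. Let $u$ be the last far node with $u\le v$; its preorder rank in $S$ is $\mathrm{rank}(\mathsf{Far},v)$. Since $a\le u\le v<\bar a$, the node $a$ is the ancestor of $u$ at depth $d(v)-i$. We find it in $S$ and translate back with $\mathrm{select}(\mathsf{Far},\cdot)$. This gives **anc** and **parent**.

**Heights and common ancestors.** Apply Lemma 2 to the array of minimum depths of the pieces, using $O(n/h)$ bits. Any interval of positions consists of at most two partial pieces and a range of whole pieces. Lemma 2 picks a best whole piece. Lookups locate a minimum in that piece and in the two partial ones, and we compare the depths of these candidates. So we can minimize $d$ over any interval in $O(1)$ time, and symmetrically we can maximize it.

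Now **height**$(v)$ is $\max_{x\in[v..\bar v]}d(x)-d(v)$. For $u\le v$, **LCA**$(u,v)$ is $u$ if $v<\bar u$. Otherwise $[u..v]$ lies strictly between the parentheses of the LCA and contains a parenthesis of one of its children. The LCA is then the ancestor of $u$ at depth $\min_{x\in[u..v]}d(x)-1$.

### 5.3 The Remaining Operations

Write $\lambda(v)$ for the level-order rank of node $v$, and $w_i$ for the $i$th node in level order. If $v$ is internal, its first child is $v+1$ and its last child $v^*$ closes at $\bar v-1$. Its children are consecutive in level order. This yields the following formulas.

| Operation | Formula |
|---|---|
| degree$(v)$ | $\lambda(v^*)-\lambda(v+1)+1$, or $0$ if $\bar v=v+1$ |
| child$(v,i)$ | $w_{\lambda(v+1)+i-1}$ |
| child_rank$(v)$ | $\lambda(v)-\lambda(p(v)+1)+1$ |
| nbdesc$(v)$ | $(\bar v-v+1)/2$, counting $v$ itself |
| level_pred$(v)$, level_succ$(v)$ | $w_{\lambda(v)-1}$ and $w_{\lambda(v)+1}$, provided the depth is $d(v)$ |
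| level_leftmost$(\ell)$ | $\mathrm{select}(\mathsf{First},\ell+1)$ |
| level_rightmost$(\ell)$ | $w_{\lambda(u)-1}$ for $u=$ level_leftmost$(\ell+1)$, or $w_n$ on the last level |
| prev_internal$(v)$ | $\mathrm{select}_{\rm level}(\mathsf{Int},\mathrm{rank}_{\rm level}(\mathsf{Int},w_{\lambda(v)-1}))$ |
| next_internal$(v)$ | $\mathrm{select}_{\rm level}(\mathsf{Int},\mathrm{rank}_{\rm level}(\mathsf{Int},v)+1)$ |
| leaf_rank$(v)$, leaf_select$(i)$ | $\mathrm{rank}(\mathsf{Leaf},v)$ and $\mathrm{select}(\mathsf{Leaf},i)$ |
| leftmost_leaf$(v)$ | $\mathrm{select}(\mathsf{Leaf},\mathrm{rank}(\mathsf{Leaf},v-1)+1)$ |
| rightmost_leaf$(v)$ | $\mathrm{select}(\mathsf{Leaf},\mathrm{rank}(\mathsf{Leaf},\bar v))$ |
| postorder rank of $v$ | $\mathrm{rank}(\mathsf{Close},\bar v)$ |
| $i$th node in postorder | the node that closes at $\mathrm{select}(\mathsf{Close},i)$ |
| inorder rank of the $j$th visit to $v$ | $\mathrm{rank}(\mathsf{Sep},\bar u)$ for $u=$ child$(v,j)$ |
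| $i$th node in inorder | parent$(\mathrm{select}(\mathsf{Sep},i)+1)$ |

Here a rank at position $0$ is $0$, and an index out of range means that the requested node does not exist.

We have covered all of Table 1, using the records and a constant number of $o(n)$-bit structures. This proves the main theorem of [10].

**Theorem 8 (Succinct trees).** *Every ordinal tree with $n$ nodes has a representation of $2n+o(n)$ bits on which each operation of Table 1 takes $O(1)$ time.*

## 6 Distance Oracles for Interval Graphs

Let $G$ be given by intervals $[\ell_v,r_v]$ for $v\in[n]$, with distinct endpoints in $[2n]$ and $\ell_1<\dots<\ell_n$. Let $\mathrm{last}(u)$ be the largest $v$ with $\ell_v<r_u$. The neighbors of $u$ that are larger than $u$ are then $u+1,\dots,\mathrm{last}(u)$.

**Lemma 9 (Acan et al. [1]).** *For any fixed $\varepsilon>0$, $G$ can be stored in $n\lg n+(3+\varepsilon)n+o(n)$ bits so that adjacency, degree and $\mathrm{last}$ take $O(1)$ time, and neighborhoods and shortest paths take $O(1+\text{output size})$ time.*

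In the notation of [1], $\mathrm{last}(u)$ is $\mathrm{rank}_0(S,r_u)$. We use the constant $3$ rather than their $2$ because each right endpoint costs $\lg(2n)$ bits, as noted in [10].

### 6.1 The Distance Formula

The components of $G$ are ranges of consecutive vertices, and a vertex starts a component exactly when it has no smaller neighbor. Let $s(1)=1$, and let $s(v)=v-1$ if $v>1$ starts a component. For all other $v$, let $s(v)$ be the smallest neighbor of $v$.

The function $s$ is nondecreasing. To see this, let $u<v$. If $s(v)\ge u$, then $s(v)\ge s(u)$. Otherwise the interval of $s(v)$ starts before $\ell_u$ and contains $\ell_v$. It therefore contains $\ell_u$, and again $s(u)\le s(v)$.

The *distance tree* has root $1$, gives each $v>1$ the parent $s(v)$, and orders siblings increasingly. Since $s$ is nondecreasing, its level order is $1,\dots,n$. Level-order rank and select thus convert between its nodes and the vertices of $G$.

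**Lemma 10 (Distance formula).** *Let $u<v$ be nonadjacent vertices of one component, and let $z=\mathrm{last}(u)$. Let $\beta=1$ if $v$ opens after $z$ closes in the parenthesis string of the distance tree, and $\beta=0$ otherwise. Then*
$$\mathrm{dist}(u,v)=1+\mathrm{depth}(v)-\mathrm{depth}(z)+\beta .$$

*Proof.* We have $u\le z<v$. Let $j\ge1$ be minimal with $s^j(v)\le z$. We first show that $\mathrm{dist}(u,v)=j+1$.

No vertex in $[z+1..v]$ starts a component, so $v,s(v),\dots,s^j(v)$ is a path in $G$. For $y=s^{j-1}(v)$ we have $\ell_{s(y)}<r_u<\ell_y<r_{s(y)}$, so one more edge extends this path to $u$.

Conversely, every neighbor of a vertex $x$ is at least $s(x)$. By monotonicity, every vertex at distance $i$ from $v$ is at least $s^i(v)$. All neighbors of $u$ are at most $z$, so they have distance at least $j$ from $v$.

It remains to compute $j$. Let $a$ be the ancestor of $v$ on the level of $z$. Vertices on deeper levels exceed $z$, and vertices on shallower levels are smaller than $z$. So $j=\mathrm{depth}(v)-\mathrm{depth}(z)$ if $a\le z$, and $j$ is one more if $a>z$. The latter holds exactly when $\beta=1$. ∎

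### 6.2 The Oracles

We store the distance tree by Theorem 8. If $G$ is disconnected, we also mark the starts of the components in a bitvector. Together with Lemma 9, this lets us test for a common component, test adjacency, and evaluate Lemma 10 in $O(1)$ time. Only the tree operations of Section 5.1 are needed for this.

If no interval contains another, we can drop Lemma 9. The right endpoints are then increasing, so two vertices $u<v$ of one component are adjacent exactly when $s(v)\le u$. If $u$ ends its component, then $\mathrm{last}(u)=u$. Otherwise $\mathrm{last}(u)$ is the largest $v$ with $s(v)\le u$. This is the last child of $u$ if $u$ is internal, and the last child of prev_internal$(u)$ if not.

In this case the closed neighborhood of $u$ is $[s(u)..\mathrm{last}(u)]$, or $[u..\mathrm{last}(u)]$ if $u$ starts a component. This range answers adjacency, degree and neighborhood queries, and the proof of Lemma 10 lists a shortest path. We have thus recovered the following results of [10].

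**Theorem 11 (Succinct distance oracles).** *Adjacency, degree and distance can be supported in $O(1)$ time, and neighborhoods and shortest paths in $O(1+\text{output size})$ time, using*

1. *$n\lg n+(5+\varepsilon)n+o(n)$ bits for a connected interval graph;*
2. *$2n+o(n)$ bits for a connected proper interval graph, whose neighborhoods can also be returned as ranges in $O(1)$ time.*

*Disconnected graphs need at most $n+o(n)$ further bits, and only $o(n)$ further bits if there are $o(n)$ components.*

He et al. also treat $k$-proper, $k$-improper and circular-arc graphs. Those reductions use the tree structure only through the statement of Theorem 8, so they apply unchanged, and we do not repeat them.

## 7 Conclusion

Depth-first and breadth-first navigation can share one succinct representation because the parentheses split into small sets that both traversals seldom leave. Sorting by rounded depth finds such sets, and one rank/select lemma does most of the remaining work.

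He et al. [10] ask whether constant-time level-order rank and select can be combined with constant-time access to $\lg n$ consecutive parentheses. Our construction does not answer this, since such a substring meets more than a constant number of tiles.

## References

1. H. Acan, S. Chakraborty, S. Jo, S. R. Satti. Succinct data structures for families of interval graphs. *WADS*, 2019. arXiv:1902.09228.
2. B. S. Baker. Approximation algorithms for NP-complete problems on planar graphs. *J. ACM* 41(1), 1994.
3. J. Barbay, M. He, J. I. Munro, S. R. Satti. Succinct indexes for strings, binary relations and multilabeled trees. *ACM Trans. Algorithms* 7(4), 2011.
4. D. Benoit, E. D. Demaine, J. I. Munro, R. Raman, V. Raman, S. S. Rao. Representing trees of higher degree. *Algorithmica* 43(4), 2005.
5. D. Z. Chen, D. T. Lee, R. Sridhar, C. N. Sekharan. Solving the all-pair shortest path query problem on interval and circular-arc graphs. *Networks* 31(4), 1998.
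6. A. Farzan, J. I. Munro. A uniform paradigm to succinctly encode various families of trees. *Algorithmica* 68(1), 2014.
7. J. Fischer, V. Heun. Space-efficient preprocessing schemes for range minimum queries on static arrays. *SIAM J. Comput.* 40(2), 2011.
8. C. Gavoille, C. Paul. Optimal distance labeling for interval graphs and related graph families. *SIAM J. Discrete Math.* 22(3), 2008.
9. R. F. Geary, R. Raman, V. Raman. Succinct ordinal trees with level-ancestor queries. *ACM Trans. Algorithms* 2(4), 2006.
10. M. He, J. I. Munro, Y. Nekrich, S. Wild, K. Wu. Distance oracles for interval graphs via breadth-first rank/select in succinct trees. *ISAAC*, 2020. arXiv:2005.07644.
11. M. He, J. I. Munro, S. R. Satti. Succinct ordinal trees based on tree covering. *ACM Trans. Algorithms* 8(4), 2012.
12. Z. Ismaili Alaoui, T.-V. Nakajima, Namrata, S. Wild. Rooting out entropy: optimal tree extraction for ultra-succinct graphs. arXiv:2603.14649, 2026.
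13. G. Jacobson. Space-efficient static trees and graphs. *FOCS*, 1989.
14. J. Jansson, K. Sadakane, W.-K. Sung. Ultra-succinct representation of ordered trees with applications. *J. Comput. Syst. Sci.* 78(2), 2012.
15. S. T. Leutenegger, M. A. Lopez, J. Edgington. STR: a simple and efficient algorithm for R-tree packing. *ICDE*, 1997.
16. J. Meintrup. Breadth-first search in succinct planar graphs. arXiv:2607.06221, 2026.
17. J. I. Munro, V. Raman. Succinct representation of balanced parentheses and static trees. *SIAM J. Comput.* 31(3), 2001.
18. J. I. Munro, K. Wu. Succinct data structures for chordal graphs. *ISAAC*, 2018.
19. G. Navarro, K. Sadakane. Fully functional static and dynamic succinct trees. *ACM Trans. Algorithms* 10(3), 2014.
20. R. Raman, V. Raman, S. R. Satti. Succinct indexable dictionaries with applications to encoding $k$-ary trees, prefix sums and multisets. *ACM Trans. Algorithms* 3(4), 2007.
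21. K. Sadakane. Compressed suffix trees with full functionality. *Theory Comput. Syst.* 41(4), 2007.
22. K. Wu. *Succinct and Compact Data Structures for Intersection Graphs.* PhD thesis, University of Waterloo, 2023.
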